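\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,esint}
\usepackage[margin=28mm]{geometry}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem*{Ma}{Main Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Asu}[Thm]{Assumption}
\newtheorem{Rem}[Thm]{Remark}

\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\adj}{adj}
\newcommand{\R}{\mathbb{R}}

\title[Eigenvalue pinching for a product of spheres]
{A Direct Proof of Eigenvalue Pinching\\ for the Product of Two Spheres}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53C20, 58J50}

\begin{document}

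\begin{abstract}
We give a short proof of Aino's theorem that positive Ricci curvature, an almost
parallel $p$-form and a pinching of the first $n+1$ eigenvalues of the Laplacian
force a closed $n$-manifold to be Gromov--Hausdorff close and diffeomorphic to
$S^{n-p}\times S^p$. The proof uses neither an almost splitting theorem nor
analysis on metric measure spaces.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this article is to prove Aino's pinching theorem for
$S^{n-p}\times S^p$ \cite{Ai2} by computing with eigenfunctions on the manifold
itself. We begin with the results that lead up to it.

Let $(M,g)$ be a closed connected Riemannian $n$-manifold. We write
$\lambda_1\le\lambda_2\le\cdots$ for the positive eigenvalues of
$-\Delta=-\tr\Hess$ on functions, repeated according to multiplicity, and
$\lambda_1(\Delta_{C,k})$ for the infimum of
$\|\nabla\omega\|_{L^2}^2/\|\omega\|_{L^2}^2$ over nonzero $k$-forms $\omega$.
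When $\Ric\ge(n-1)g$, the theorem of Lichnerowicz and Obata says that
$\lambda_1\ge n$, with equality only for the unit sphere. By work of Petersen
\cite{Pe1}, sharpened by Aubry \cite{Au} and Honda \cite{Ho}, $M$ is
Gromov--Hausdorff close to that sphere once $\lambda_n$ is close to $n$.

A parallel form improves the Lichnerowicz bound. Grosjean \cite{Gr} proved that
$\lambda_1\ge n-p$ if $\Ric\ge(n-p-1)g$ and $M$ carries a nonzero parallel
$p$-form with $2\le p\le n/2$. Aino \cite{Ai1} extended this to almost parallel
forms. For $p<n/2$ he also proved an almost splitting theorem: if
$\lambda_{n-p+1}$ is close to $n-p$ and $\lambda_1(\Delta_{C,p})$ is small, then
$M$ is close to $S^{n-p}(1)\times X$ for a compact metric space $X$. In
\cite{Ai2} he showed that a further condition on $\lambda_{n+1}$ makes $X$ a
sphere. We prove that result in the following form.

\begin{Ma}
Let $n\ge5$ and $2\le p<n/2$ be integers and let $\epsilon>0$. There is
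$\delta=\delta(n,p,\epsilon)>0$ with the following property. Every closed
connected Riemannian $n$-manifold $(M,g)$ satisfying $\Ric\ge(n-p-1)g$,
\[
\lambda_{n-p}\le n-p+\delta,\qquad
\lambda_{n+1}\le\frac{p(n-p-1)}{p-1}+\delta
\]
and
\[
\min\{\lambda_1(\Delta_{C,p}),\lambda_1(\Delta_{C,n-p})\}\le\delta
\]
is diffeomorphic to $S^{n-p}\times S^p$ and satisfies
\[
d_{\rm GH}\Big(M,\ S^{n-p}(1)\times
S^p\Big(\sqrt{\tfrac{p-1}{n-p-1}}\Big)\Big)\le\epsilon .
\]
\end{Ma}

This contains the Main Theorem of \cite{Ai2} and both cases of
\cite[Theorem~4.2]{Ai2}. In the case of a $p$-form it is slightly stronger,
because the first inequality is imposed there on $\lambda_{n-p+1}$. As in
\cite{Ai2}, the constant $\delta$ comes from a compactness argument.

The proof in \cite{Ai2} starts from the almost splitting theorem of \cite{Ai1}.
It splits the limit measure on $S^{n-p}(1)\times X$ by regular Lagrangian flows,
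proves that $X$ is an ${\rm RCD}^*(n-p-1,p)$ space, and then applies spectral
convergence, Ketterer's Obata theorem \cite{Ke} and the absence of boundary in
noncollapsed Ricci limits. None of these steps is used here. We show, with the
Bochner and Poincar\'e inequalities, that the first $n+2$ eigenfunctions define a
map to the product of spheres which is almost isometric and almost totally
geodesic in $L^2$. A limit of such maps is a locally isometric covering, and
hence an isometry. Beyond textbook material, we quote only the three general
theorems in Section~\ref{sec:facts}.

The step that replaces the splitting is Lemma~\ref{second}. There the Poincar\'e
inequality, applied to $\langle\nabla f,\nabla h\rangle+tfh$ with $f$ a
coordinate of the first sphere, shows that the next eigenfunctions $h$ hardly
vary along that sphere. Several other ideas are borrowed. Lemma~\ref{key} is a
variant, free of curvature terms, of the computation with
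$\iota_{\nabla u}\omega$ in \cite{Gr,Ai1}. The sections $(u,\nabla u)$ of
$\R\oplus TM$ in Lemma~\ref{sphere}, the construction of one more eigenfunction
by a determinant in Lemma~\ref{extra}, and the use of the degree to prove
orientability are adapted from Aubry's treatment of the sphere \cite{Au}. For
the first factor, the additional eigenvalue was obtained in
\cite[Section~4.8]{Ai1}. Averaging a Hessian estimate over the geodesic flow is
due to Colding \cite{Co1}. An analogue of Proposition~\ref{cover} for harmonic
maps to flat tori is proved by ${\rm RCD}$ methods in \cite{HKMPR}.

\section{Preliminaries}

\subsection{Basic notation}
Fix $n$ and $p$ as in the Main Theorem, and put
\[
m:=n-p,\qquad \mu:=\frac{p(m-1)}{p-1},\qquad r:=\sqrt{\frac{p-1}{m-1}},\qquad
N:=S^m(1)\times S^p(r).
\]
Thus $2\le p<m$ and $\mu/p\le m-1$.

We work with sequences $(M_i,g_i)$ of closed connected $n$-manifolds with
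$\Ric\ge(m-1)g_i$. Functions, tensors and eigenvalues depend on $i$, and we
usually omit this index. The symbol $\fint$ is the average over $M=M_i$, and
$\|S\|^2:=\fint|S|^2$. We identify vectors with $1$-forms and $2$-tensors with
endomorphisms, and we use the Hilbert--Schmidt norm for the latter. A sequence
of tensors is \emph{bounded} if $\sup_i\sup_{M_i}|S|<\infty$. We write
\[
S\approx S'\quad\text{if}\quad\|S-S'\|\to0\text{ as }i\to\infty .
\]
This relation may be multiplied by bounded tensors. It also implies
$\fint\langle S-S',H\rangle\to0$ whenever $\sup_i\|H\|<\infty$.

For a $k$-form $\alpha$, define a nonnegative symmetric endomorphism
$\Pi_\alpha$ by
$\langle\Pi_\alpha X,Y\rangle=\langle\iota_X\alpha,\iota_Y\alpha\rangle$.
We have the algebraic identities
\begin{equation}\label{alg}
\tr\Pi_\alpha=k|\alpha|^2,\qquad
|\iota_X\alpha|^2+|X\wedge\alpha|^2=|X|^2|\alpha|^2,\qquad
|\iota_X{*\alpha}|=|X\wedge\alpha|,
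\end{equation}
the last one on oriented manifolds.

\subsection{Eigenfunctions}
By an \emph{eigenfunction} we mean a sequence of nonzero solutions of
$\Delta u=-\lambda u$, where $\lambda>0$ is bounded and $\|u\|$ is independent
of $i$. The integrated Bochner formula gives
\begin{equation}\label{boch}
\|\Hess u\|^2\le\lambda(\lambda-m+1)\|u\|^2 .
\end{equation}
In particular $\lambda_1\ge m-1$. By the Poincar\'e inequality, Lipschitz
functions $w$ therefore satisfy
\begin{equation}\label{poin}
\nabla w\approx0\quad\Longrightarrow\quad w\approx\fint w .
\end{equation}
For an eigenfunction, $u$ and $\nabla u$ are bounded. This is the usual Moser
iteration \cite[Chapters 7 and~9]{Pe2}, applied to
$\Delta(u^2+|\nabla u|^2)\ge-2\lambda(u^2+|\nabla u|^2)$. Hence, if $S$ is a
symmetric endomorphism field with $\nabla S\approx0$, the divergence theorem for
$uS\nabla u$ gives
\begin{equation}\label{ibp}
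\fint u\langle\Hess u,S\rangle=-E_S(u)+o(1),\qquad\text{where }
E_S(u):=\fint\langle S\nabla u,\nabla u\rangle .
\end{equation}

\subsection{Ricci curvature and Gromov--Hausdorff convergence}\label{sec:facts}
By the theorems of Myers and Bishop--Gromov, $\diam M_i$ is bounded and a ball
of radius $s\le1$ has volume at least $s^n\Vol(M_i)/C(n)$. Averaging over balls
whose radii tend to $0$ slowly, we obtain the following selection principle.
\begin{itemize}
\item[(S)] If $\psi_i\ge0$, $\fint\psi_i\to0$ and $x_i\in M_i$, then there are
$x_i'\in M_i$ with $d(x_i,x_i')\to0$ and $\psi_i(x_i')\to0$. They can be chosen
outside any given null sets.
\end{itemize}
The same holds on $M_i\times M_i$ and on a fixed round sphere. By (S), uniformly
Lipschitz functions $w$ with $w\approx0$ tend to $0$ uniformly.

\begin{Thm}[Segment inequality {\cite[Theorem~2.11]{CC0}}]\label{seg}
Let $M$ be a closed $n$-manifold with $\Ric\ge0$, and let $\tau\ge0$ be a
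continuous function on $M$. Let $\gamma_{xy}$ be the minimal geodesic from $x$ to
$y$, which is unique for almost every $(x,y)$. Then
\[
\fint_{M\times M}\Big(\int_{\gamma_{xy}}\tau\,ds\Big)
\le C(n)\diam(M)\fint_M\tau .
\]
\end{Thm}

In the next two theorems, $M_i$ are closed $n$-manifolds with a common lower
Ricci bound that converge in the Gromov--Hausdorff sense to a closed smooth
Riemannian manifold $M_\infty$ of the same dimension.

\begin{Thm}[Volume convergence \cite{Co2}]\label{vol}
We have $\Vol(M_i)\to\Vol(M_\infty)$.
\end{Thm}

\begin{Thm}[Topological stability {\cite[Theorem~A.1.12]{CC1}}]\label{stab}
For large $i$, $M_i$ is diffeomorphic to $M_\infty$.
\end{Thm}

Theorem~\ref{vol} is needed only to exclude nonorientable manifolds.
Theorem~\ref{stab} is needed only for the diffeomorphism statement, as in
\cite{Ai2}.

\section{Identification of the limit}

In this section we treat oriented manifolds.

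\begin{Asu}\label{A}
The $(M_i,g_i)$ are closed connected oriented $n$-manifolds with
\[
\Ric\ge(m-1)g_i,\qquad\lambda_m\le m+o(1),\qquad\lambda_{n+1}\le\mu+o(1),\qquad
\lambda_1(\Delta_{C,p})\to0 .
\]
We fix any orthonormal eigenbasis $\phi_0=1,\phi_1,\phi_2,\dots$ with
$\Delta\phi_j=-\lambda_j\phi_j$ for $j\ge1$, and put
\[
F:=(\phi_1,\dots,\phi_{m+1}),\qquad G:=(\phi_{m+2},\dots,\phi_{n+2}),\qquad
\Phi:=\Big(\frac F{|F|},\,r\frac G{|G|}\Big).
\]
\end{Asu}

Our aim is the following statement.

\begin{Prop}\label{goal}
Under Assumption~\ref{A}, $M_i$ converges to $N$ in the Gromov--Hausdorff sense,
and $\liminf\lambda_{n+3}>\mu$. For large $i$, the map $\Phi\colon M_i\to N$ is
defined everywhere and has degree~$\pm1$.
\end{Prop}

Assumption~\ref{A} is in force in Sections \ref{sec:hess} and~\ref{sec:two}.

\subsection{Almost parallel forms and Hessians}\label{sec:hess}
Choose $p$-forms $\omega'$ with $\|\omega'\|=1$ and $\nabla\omega'\approx0$.
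Since $|\nabla|\omega'||\le|\nabla\omega'|$, we have $|\omega'|\approx1$ by
\eqref{poin}. So $\omega:=2\omega'/(1+|\omega'|^2)$ satisfies
\[
|\omega|\le1,\qquad|\omega|\approx1,\qquad\nabla\omega\approx0 .
\]
Put $P:=\Pi_{*\omega}$ and $Q:=\Pi_\omega$. On the model $N$ these are the
projections onto the two factors. By \eqref{alg},
\[
P+Q=|\omega|^2\Id\approx\Id .
\]
To treat both factors at once, we let $(\Pi,\alpha,k,c)$ stand for either
\[
(P,\,*\omega,\,m,\,1)\qquad\text{or}\qquad(Q,\,\omega,\,p,\,\mu/p).
\]
In both cases
\begin{equation}\label{Pi}
(k-1)c=m-1,\qquad0\le\Pi\le\Id,\qquad
|\Pi|^2\le\tr\Pi=k|\omega|^2\le k,\qquad\nabla\Pi\approx0 .
\end{equation}

\begin{Lem}\label{key}
Let $\zeta$ be a bounded sequence of Lipschitz $l$-forms, $l\ge1$, with
$\nabla\zeta\approx0$. If $u$ is an eigenfunction with eigenvalue $\lambda$ and
Hessian $H$, then
\[
\fint\langle H^2,\Pi_\zeta\rangle\ge\frac\lambda l\,E_{\Pi_\zeta}(u)-o(1).
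\]
\end{Lem}

\begin{proof}
Put $\theta:=\sum_je_j\wedge\iota_{He_j}\zeta$, where $(e_j)$ is any orthonormal
basis. Since $H$ is symmetric and $\nabla u$ is bounded,
\[
d(\iota_{\nabla u}\zeta)\approx\theta,\qquad
d^*(du\wedge\zeta)\approx-\sum_j\iota_{e_j}(He_j\wedge\zeta)
=\theta+\lambda u\zeta .
\]
Exact forms are $L^2$-orthogonal to coexact forms, and
$\langle\theta,\zeta\rangle=\langle H,\Pi_\zeta\rangle$. Thus \eqref{ibp} gives
\[
\|\theta\|^2=-\lambda\fint u\langle H,\Pi_\zeta\rangle+o(1)
=\lambda E_{\Pi_\zeta}(u)+o(1).
\]
At a given point, choose the basis so that $He_j=t_je_j$, and write
$\zeta=\sum_{|I|=l}\zeta_Ie_I$. Then
\[
|\theta|^2=\sum_I\zeta_I^2\Big(\sum_{j\in I}t_j\Big)^2
\le l\sum_I\zeta_I^2\sum_{j\in I}t_j^2=l\langle H^2,\Pi_\zeta\rangle .\qedhere
\]
\end{proof}

\begin{Def}
An eigenfunction $u$ is \emph{of type $\Pi$} if its eigenvalue tends to $kc$ and
$\Pi\nabla u\approx\nabla u$.
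\end{Def}

Such functions behave like the coordinates of a $k$-sphere of curvature $c$.

\begin{Lem}\label{sphere}
Let $u_1,\dots,u_l$ be orthogonal eigenfunctions of type $\Pi$, normalized by
$\|u_a\|^2=1/(c(k+1))$. Then $l\le k+1$ and
\begin{equation}\label{obata}
\Hess u_a\approx-cu_a\Pi,\qquad
cu_au_b+\langle\nabla u_a,\nabla u_b\rangle\approx\delta_{ab}.
\end{equation}
If $l=k+1$, then also
\begin{equation}\label{frame}
c\sum_au_a^2\approx1,\qquad\sum_au_a\nabla u_a\approx0,\qquad
\sum_a\nabla u_a\otimes\nabla u_a\approx\Pi .
\end{equation}
\end{Lem}

\begin{proof}
Expanding the square and using \eqref{boch}, \eqref{ibp} and \eqref{Pi}, we find
\[
\|\Hess u_a+cu_a\Pi\|^2\le(kc^2-2kc^2+kc^2)\|u_a\|^2+o(1)=o(1).
\]
Together with $\Pi\nabla u_a\approx\nabla u_a$, this shows that the gradient of
$cu_au_b+\langle\nabla u_a,\nabla u_b\rangle$ is $\approx0$. The average of this
function tends to $\delta_{ab}$, so \eqref{poin} gives \eqref{obata}.

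Consider the sections $s_a:=(\sqrt c\,u_a,\nabla u_a)$ of $\R\oplus TM$ and the
endomorphism $\hat\Pi:=1\oplus\Pi$. We have
$\langle s_a,s_b\rangle\approx\delta_{ab}$, $\hat\Pi s_a\approx s_a$ and
$|\hat\Pi|^2\le k+1$. Therefore
\[
\Big\|\sum_as_a\otimes s_a-\hat\Pi\Big\|^2\le l-2l+(k+1)+o(1).
\]
So $l\le k+1$. If $l=k+1$, then $\sum_as_a\otimes s_a\approx\hat\Pi$, and the
blocks of this relation are \eqref{frame}.
\end{proof}

Next we show that $k$ coordinates produce one more.

\begin{Lem}\label{extra}
Suppose that the last $k$ of the functions $\phi_1,\dots,\phi_q$ are of type
$\Pi$, and that the others, if any, satisfy $\Pi\nabla\phi_j\approx0$. Then
$\lambda_{q+1}\le kc+o(1)$.
\end{Lem}

\begin{proof}
Let $U=(u_1,\dots,u_k)$ consist of the last $k$ functions, normalized as in
Lemma~\ref{sphere}. Define
\[
\beta:=du_1\wedge\dots\wedge du_k,\qquad
\beta_a:=(-1)^{a-1}du_1\wedge\dots\wedge\widehat{du_a}\wedge\dots\wedge du_k,
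\qquad\eta:=\sum_au_a\beta_a .
\]
These forms are bounded. We use $v:=\langle\alpha,\beta\rangle$ as a test
function.

By \eqref{obata}, the Gram matrix $\Gamma=(\langle du_a,du_b\rangle)$ satisfies
$\Gamma\approx I-cUU^{\mathsf T}$. Hence
\[
|\beta|^2=\det\Gamma\approx1-c|U|^2,\qquad
|\eta|^2=\langle(\adj\Gamma)U,U\rangle\approx|U|^2,
\]
where $\adj$ denotes the adjugate. At a given point we may rotate $U$ by an
element of ${\rm SO}(k)$ so that $du_a=t_ae_a$ for an orthonormal basis $(e_j)$.
This changes neither $\beta$ nor $\sum_a|du_a\wedge\alpha|^2$, and it shows that
\[
0\le|\alpha|^2|\beta|^2-v^2=(t_1\cdots t_k)^2\sum_{I\ne\{1,\dots,k\}}\alpha_I^2
\le C\sum_a|du_a\wedge\alpha|^2 .
\]
By \eqref{alg},
$|du_a\wedge\alpha|^2\le\langle\nabla u_a-\Pi\nabla u_a,\nabla u_a\rangle\approx0$.
So $v^2\approx1-c|U|^2$. Moreover, \eqref{obata} and $\nabla\alpha\approx0$ give
$dv\approx-c\langle\alpha,\Pi(\cdot)\wedge\eta\rangle$, and the $1$-form on the
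right has norm at most $c|\eta|$. Since $c\fint|U|^2=k/(k+1)$, we obtain
\begin{equation}\label{ray}
\|v\|^2\to\frac1{k+1},\qquad\|\nabla v\|^2\le\frac{kc}{k+1}+o(1).
\end{equation}

We claim that $\fint v\phi_j\to0$ for $0\le j\le q$. We have
\[
u_a\beta=\tfrac12d(u_a^2\beta_a),\qquad
\phi_j\beta=d(\phi_ju_1\beta_1)-u_1\,d\phi_j\wedge\beta_1\quad(0\le j\le q-k).
\]
Pair these identities with $\alpha$ and average. The exact terms contribute
$o(1)$ because $d^*\alpha\approx0$. So does the remaining term, because
$\|\iota_{\nabla\phi_j}\alpha\|^2=E_\Pi(\phi_j)\to0$ for $j\le q-k$. This proves
the claim.

Removing from $v$ its components along $\phi_0,\dots,\phi_q$ thus changes
$\|v\|$ by $o(1)$, and it does not increase $\|\nabla v\|$. The lemma follows
from \eqref{ray} and the Rayleigh principle.
\end{proof}

\subsection{The two families of eigenfunctions}\label{sec:two}

\begin{Lem}\label{first}
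The functions $\phi_1,\dots,\phi_{m+1}$ are of type $P$.
\end{Lem}

\begin{proof}
Let $u$ be an eigenfunction with $\|u\|=1$ and eigenvalue $\lambda\le m+o(1)$.
Apply Lemma~\ref{key} to $*\omega$ and to $\omega$, and add the results. By
\eqref{boch} and $P+Q\le\Id$,
\[
\lambda(\lambda-m+1)\ge\frac\lambda mE_P(u)+\frac\lambda pE_Q(u)-o(1).
\]
Since $E_P(u)+E_Q(u)=\lambda+o(1)$, this reads
\[
\frac{m-1}m(m-\lambda)+\Big(\frac1p-\frac1m\Big)E_Q(u)\le o(1).
\]
As $p<m$, we get $\lambda\to m$ and $\|Q\nabla u\|^2\le E_Q(u)\to0$. So $u$ is of
type $P$. This applies to $\phi_1,\dots,\phi_m$. Lemma~\ref{extra} with $q=m$
then gives $\lambda_{m+1}\le m+o(1)$, so it applies to $\phi_{m+1}$ too.
\end{proof}

\begin{Lem}\label{second}
If $j\ge m+2$ is fixed and $\lambda_j\le\mu+o(1)$, then $\phi_j$ is of type $Q$.
\end{Lem}

\begin{proof}
Write $h=\phi_j$, $\lambda=\lambda_j$, $H=\Hess h$ and $E=E_P(h)$. Put
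$f_a:=\phi_a/\sqrt{m+1}$ for $1\le a\le m+1$, and
$T:=\sum_a\nabla f_a\otimes\nabla f_a$. By Lemmas \ref{first} and~\ref{sphere},
\begin{equation}\label{f}
\Hess f_a\approx-f_aP,\qquad\sum_af_a^2\approx1,\qquad
\sum_af_a\nabla f_a\approx0,\qquad T\approx P .
\end{equation}
The first and third relations give $\nabla T\approx0$.

We shall estimate $\langle H^2,Q\rangle$ and $\langle H^2,T\rangle$ separately.
Since $H^2$ is controlled only in $L^1$, we need a pointwise substitute for
$Q+T\approx\Id$. The Lipschitz function $\chi:=(1+|Q+T-\Id|)^{-1/2}\le1$
provides one:
\begin{equation}\label{chi}
\chi^2(Q+T)\le\Id,\qquad\chi\approx1,\qquad\nabla\chi\approx0 .
\end{equation}
Lemma~\ref{key} for the form $\chi\omega$ gives
\begin{equation}\label{Qpart}
\fint\chi^2\langle H^2,Q\rangle\ge\frac\lambda p(\lambda-E)-o(1).
\end{equation}

For the other part, put $t:=2E/\lambda\in[0,2]$ and
\[
w_a:=\chi\big(\langle\nabla f_a,\nabla h\rangle+tf_ah\big).
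\]
Since $h$ is orthogonal to $f_a$, we have $\fint w_a\to0$. By \eqref{f},
$\sum_a\|w_a\|^2=E+t^2+o(1)$. As $\lambda_1\to m$, the Poincar\'e inequality
yields
\[
\sum_a\|\nabla w_a\|^2\ge m(E+t^2)-o(1).
\]
On the other hand,
\[
\nabla w_a\approx\chi H\nabla f_a+Y_a,\qquad
Y_a:=th\nabla f_a+f_a(t\nabla h-P\nabla h).
\]
By \eqref{f}, the bounded vector fields $Y_a$ satisfy
\[
\sum_a\nabla f_a\otimes Y_a\approx thP,\qquad
\sum_a|Y_a|^2\approx mt^2h^2+|t\nabla h-P\nabla h|^2 .
\]
We use \eqref{ibp} for the cross term, and $\|P\nabla h\|^2\le E$, to get
\[
\sum_a\|\nabla w_a\|^2\le\fint\chi^2\langle H^2,T\rangle-2tE
+\big(mt^2+\lambda t^2-2tE+E\big)+o(1).
\]
Comparing the two bounds and inserting the value of $t$, we find
\begin{equation}\label{Ppart}
\fint\chi^2\langle H^2,T\rangle\ge(m-1)E+\frac{4E^2}\lambda-o(1).
\end{equation}

By \eqref{chi} and \eqref{boch}, the left sides of \eqref{Qpart} and
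\eqref{Ppart} add up to at most $\lambda(\lambda-m+1)$. After rearranging,
\[
\frac{p-1}p\lambda(\mu-\lambda)+\Big(m-1-\frac\lambda p\Big)E+\frac{4E^2}\lambda
\le o(1).
\]
Each of the three terms is at least $-o(1)$, because $\lambda\le\mu+o(1)$ and
$\mu/p\le m-1$. Hence all three tend to $0$. So $\lambda\to\mu$ and
$\|P\nabla h\|^2\le E\to0$.
\end{proof}

Below, $\nabla d\Phi$ denotes the second fundamental form of $\Phi$ as a map
into $N$.

\begin{Prop}\label{map}
We have $\liminf\lambda_{n+3}>\mu$. For large $i$ the map $\Phi$ is defined
everywhere, $d\Phi$ is bounded, and
\begin{equation}\label{almost}
\Phi^*g_N\approx g,\qquad\nabla d\Phi\approx0 .
\end{equation}
\end{Prop}

\begin{proof}
By Lemma~\ref{second}, the $p$ functions $\phi_{m+2},\dots,\phi_{n+1}$ are of
type $Q$. The preceding ones satisfy $Q\nabla\phi_j\approx0$ by
Lemma~\ref{first}. So Lemma~\ref{extra} gives $\lambda_{n+2}\le\mu+o(1)$, and
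$\phi_{n+2}$ is of type $Q$ too. If $\lambda_{n+3}\le\mu+o(1)$ along a
subsequence, we would get $p+2$ orthogonal eigenfunctions of type $Q$, contrary
to Lemma~\ref{sphere}.

Let $U=(u_1,\dots,u_{k+1})$ be $F$ or $G$, rescaled as in Lemma~\ref{sphere}, and
put $\rho:=c|U|^2$. By \eqref{obata} and \eqref{frame},
\[
\rho\approx1,\qquad\nabla\rho\approx0,\qquad
\Hess\rho\approx2c(\Pi-\rho\Pi)\approx0 .
\]
Since $\nabla\rho$ is bounded, $\rho\to1$ uniformly. The corresponding component
$\Psi=\rho^{-1/2}U$ of $\Phi$ is therefore defined everywhere and has bounded
differential. As an $\R^{k+1}$-valued function it satisfies $d\Psi\approx dU$ and
$\Hess\Psi\approx-c\,\Pi\otimes\Psi$. The first relation and \eqref{frame} give
$\Phi^*g_N\approx P+Q\approx g$. The second shows that the part of $\Hess\Psi$
tangent to the sphere, which is $\nabla d\Psi$, is $\approx0$.
\end{proof}

\subsection{Almost totally geodesic maps}
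The next argument uses only that $N$ is closed, simply connected and
$n$-dimensional.

\begin{Prop}\label{cover}
Let $M_i$ be closed connected $n$-manifolds with $\Ric\ge(m-1)g_i$, and let
$\Phi_i\colon M_i\to N$ be smooth maps with bounded differentials that satisfy
\eqref{almost}. Then $M_i$ converges to $N$ in the Gromov--Hausdorff sense.
\end{Prop}

\begin{proof}
By Gromov's compactness theorem and the Arzel\`a--Ascoli theorem, every
subsequence has a further subsequence along which $M_i$ converges to a compact
length space $Y$ and $\Phi_i$ converges to a Lipschitz map
$\Phi_\infty\colon Y\to N$. The latter means that
$\Phi_i(x_i)\to\Phi_\infty(x)$ whenever $x_i\to x$. It suffices to prove that
$\Phi_\infty$ is an isometry.

Put $\tau_i:=|\nabla d\Phi_i|+|\Phi_i^*g_N-g_i|$, so that $\fint\tau_i\to0$. Call
a sequence of unit speed geodesics $\gamma_i\colon[0,\ell_i]\to M_i$ \emph{good}
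if $\ell_i\to\ell\in(0,\infty)$ and $\int_{\gamma_i}\tau_i\,ds\to0$. The curves
$\sigma_i=\Phi_i\circ\gamma_i$ have bounded speed and satisfy
\[
|\nabla_{\dot\sigma_i}\dot\sigma_i|+\big||\dot\sigma_i|^2-1\big|
\le\tau_i\circ\gamma_i .
\]
For a good sequence, Gronwall's inequality thus shows that $\sigma_i$
subconverges in $C^1$ to a unit speed geodesic of length $\ell$ in $N$.

\emph{Step 1: $\Phi_\infty$ preserves small distances.}
Let $x\ne y$ be points of $Y$. By Theorem~\ref{seg} and (S) on $M_i\times M_i$,
there are $x_i\to x$ and $y_i\to y$ joined by a good sequence of minimal
geodesics. So $\Phi_\infty(x)$ and $\Phi_\infty(y)$ are joined by a geodesic of
length $d(x,y)$. If $d(x,y)$ is less than the injectivity radius of $N$, this
geodesic is minimal, and $d(\Phi_\infty(x),\Phi_\infty(y))=d(x,y)$.

\emph{Step 2: $\Phi_\infty(B_s(x))\supset B_s(\Phi_\infty(x))$ for all $x\in Y$
and $s>0$.}
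Fix a unit vector $\xi\in T_{\Phi_\infty(x)}N$ and $0<\ell<s$. For a unit vector
$v$ tangent to $M_i$, put $L_i(v):=\int_0^\ell\tau_i(\exp(tv))\,dt$. The geodesic
flow preserves the Liouville measure, so the average of $L_i$ over the unit
tangent bundle is $\ell\fint\tau_i$, which tends to $0$. By (S), there are
$x_i\to x$ such that both $\tau_i(x_i)$ and the average of $L_i$ over the unit
sphere of $T_{x_i}M_i$ tend to $0$.

Since $\tau_i(x_i)\to0$ and $\dim M_i=\dim N$, the differential of $\Phi_i$ at
$x_i$ is within $o(1)$ of a surjective linear isometry. So there are unit vectors
$v_i\in T_{x_i}M_i$ with $d\Phi_i(v_i)\to\xi$. By (S) on the unit sphere, we can
move $v_i$ by $o(1)$ so that also $L_i(v_i)\to0$. The geodesics $\exp(tv_i)$,
$0\le t\le\ell$, now form a good sequence. A limit point $y$ of their endpoints
satisfies $d(x,y)\le\ell$ and $\Phi_\infty(y)=\exp(\ell\xi)$. This proves Step~2.

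By the two steps, $\Phi_\infty$ maps every sufficiently small open ball
isometrically onto an open ball of $N$. It is thus a local homeomorphism from a
compact connected space, and so a covering map. Since $N$ is simply connected,
$\Phi_\infty$ is a homeomorphism. It preserves the lengths of curves, and both
spaces are length spaces, so it is an isometry.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{goal}]
After Propositions \ref{map} and~\ref{cover}, only the degree remains to be
computed. Let $J$ be the signed Jacobian of $\Phi$. By \eqref{almost},
$J^2=\det(\Phi^*g_N)\approx1$ and $|\nabla J|\le C|\nabla d\Phi|\approx0$. So
$|\fint J|\to1$ by \eqref{poin}. Theorem~\ref{vol} now gives
\[
|\deg\Phi|=\frac{\Vol(M_i)}{\Vol(N)}\Big|\fint J\Big|\to1 .\qedhere
\]
\end{proof}

\section{Proof of the Main Theorem}

It remains to remove the assumption of orientability.

\begin{proof}[Proof of the Main Theorem]
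If the theorem fails for some $\epsilon$, there are counterexamples $M_i$ with
$\delta=1/i$. Passing to a subsequence, we may assume that all of them are
orientable or that none is.

On an oriented manifold, the Hodge star gives
$\lambda_1(\Delta_{C,p})=\lambda_1(\Delta_{C,n-p})$. So in the first case
Assumption~\ref{A} holds. Then $M_i\to N$ by Proposition~\ref{goal}, and $M_i$ is
diffeomorphic to $N$ for large $i$ by Theorem~\ref{stab}. This is a
contradiction.

In the second case, let $\tilde M_i$ be the orientation cover and $\sigma$ its
deck involution. Forms and eigenfunctions lift, so $\tilde M_i$ satisfies
Assumption~\ref{A}. Choose its eigenbasis so that each $\phi_j$ is even or odd
under $\sigma$. The even ones form an eigenbasis of $M_i$. For large $i$,
Proposition~\ref{goal} gives
\[
\lambda_{n+1}(M_i)\le\mu+1/i<\lambda_{n+3}(\tilde M_i).
\]
So at least $n+1$ of the functions $\phi_1,\dots,\phi_{n+2}$ are even. Hence
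$\Phi\circ\sigma=R\circ\Phi$, where $R\colon N\to N$ changes the sign of at most
one coordinate. In particular, $R$ has a fixed point $z\in N$.

Equivariant maps $\tilde M_i\to N$ are the same as sections of the fibre bundle
$(\tilde M_i\times N)/(\sigma,R)\to M_i$. Both $\Phi$ and the constant map $z$
are such sections. By the transversality theorem, the first can be deformed
through sections until it is transverse to the second. We obtain an equivariant
map $\Phi'$, homotopic to $\Phi$, which has $z$ as a regular value. The
involution $\sigma$ acts freely on the finite set $\Phi'^{-1}(z)$, so $\deg\Phi$
is even. This contradicts Proposition~\ref{goal}.
\end{proof}

\begin{Rem}
The bound on $\lambda_{n+1}$ in Assumption~\ref{A} is not used before
Proposition~\ref{map}. Without it, Lemma~\ref{second} applied along subsequences
still gives $\liminf\lambda_{m+2}\ge\mu$. Since
$\lambda_{m+2}(M_i)\ge\lambda_{m+2}(\tilde M_i)$, the same holds for
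nonorientable manifolds. This recovers the estimate for $\lambda_{n-p+2}$ in
\cite[Theorem~4.1]{Ai2}.
\end{Rem}

\end{document}
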